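\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The local structure of Lorentzian semi-symmetric spaces}
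\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C50; Secondary 53B30, 53C29, 53C35}
\keywords{Semi-symmetric spaces, Lorentzian manifolds, indecomposable holonomy, connections with torsion, plane-fronted waves, nullity}

\begin{abstract}
A semi-Riemannian manifold is semi-symmetric if its curvature endomorphisms annihilate its curvature tensor. We prove the Lorentzian counterpart of Szab\'o's local structure theorem for these manifolds, in every dimension and with no assumption on the Ricci tensor or the holonomy. In contrast to the Riemannian case, the irreducible parts of the curvature need not come from a product decomposition: they can be joined along a parallel null vector field, and every irreducible Riemannian symmetric space occurs in this way. As an application we describe Lorentzian manifolds that have the curvature tensor of a fixed symmetric space.
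\end{abstract}

\maketitle

\section{Introduction}

A smooth semi-Riemannian manifold $(M,g)$ with curvature tensor $R$ is {\em semi-symmetric} if
\[
R(X,Y)\cdot R=0\qquad\text{for all }X,Y\in TM,
\]
where the dot is the action of endomorphisms on tensors as derivations. This is the integrability condition of the equation $\nabla R=0$, and it goes back to \'E.~Cartan. It holds if and only if, at each point, $R$ is the curvature tensor of some symmetric space, which may vary with the point. Nomizu \cite{Nomizu} conjectured that a complete irreducible Riemannian semi-symmetric space of dimension at least three is locally symmetric, and Takagi \cite{Takagi} gave a counterexample. The full extent to which the two conditions differ was then found by Szab\'o.

\begin{theorem}[Szab\'o \cite{Szabo}]\label{szabotheo}
Each point in a dense open subset of a Riemannian semi-symmetric space has a neighbourhood that is a product whose factors are locally symmetric spaces, real cones, K\"ahlerian cones, surfaces, and spaces foliated by Euclidean leaves of codimension two.
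\end{theorem}

The last two kinds of factors are those whose curvature operator $R:\Lambda^2TM\to\Lambda^2TM$ has rank one. They depend on free functions and are the subject of the monograph \cite{BKV}.

In Lorentzian signature, semi-symmetric spaces form a much larger class, which includes all pp-waves and all spaces with $\nabla\nabla R=0$, see \cite{Senovilla}. To our knowledge, their structure has been determined only in low dimensions or under additional hypotheses. In this paper we prove a structure theorem for the whole class.

To state it we need some terminology. We say that $R$ is {\em null} if it takes its values in $\xi\wedge\xi^\perp$ for a null vector $\xi\ne0$. In relativity this is called Riemann type~N. A {\em plane-fronted wave} is a metric
\begin{equation}\label{wave}
\big(1+\la p(u),x\ra\big)\,\d u\,\big(2\,\d v+H(u,x)\,\d u\big)+\big|\d x-v\,p(u)\,\d u\big|^2,\qquad x\in\R^n,
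\end{equation}
defined where $1+\la p,x\ra>0$, with arbitrary smooth functions $p$ and $H$ that take values in $\R^n$ and $\R$. For $p=0$ these are the {\em pp-waves}.

A {\em Brinkmann metric} is a metric $2\,\d u\,\d v+b$, where $b$ is a symmetric tensor in variables $(u,x)$ that is positive definite on the level sets of $u$. Given several Brinkmann metrics, with tensors $b_j$ in variables $(u,x_j)$, we call
\begin{equation}\label{nullsum}
2\,\d u\,\d v+b_1+\dots+b_s
\end{equation}
their {\em null sum}. Finally, let $(P,h)$ be an irreducible, non-flat Riemannian locally symmetric space of dimension at least three, and let $z\in\C$. The {\em null cone} over $P$ with {\em vertex} $z$ is the Brinkmann metric
\begin{equation}\label{nullcone}
2\,\d u\,\big(\d v+2\im(z)\,\vartheta\big)+|u-z|^2\,h,\qquad u\neq z .
\end{equation}
A non-real vertex is allowed only if $P$ is Hermitian, with complex structure $J$, and then $\vartheta$ is a $1$-form on $P$ with $\d\vartheta=h(J\cdot,\cdot)$.

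\begin{theorem}\label{maintheo}
A Lorentzian manifold is semi-symmetric if and only if each point in a dense open subset has a neighbourhood isometric to a product $M_1\times M_2$, where $M_2$ is a Riemannian semi-symmetric space, possibly a point, and the metric of $M_1$ is one of the following:
\begin{enumerate}[\rm(I)]
\item a metric of constant curvature, or a Lorentzian cone $\pm\d t^2+t^2h$ over a metric $h$ of constant curvature;
\item a plane-fronted wave;
\item a metric whose curvature operator has rank one;
\item a metric whose curvature operator is null and has rank two;
\item a null sum in which each summand is a pp-wave, a null cone, or a Brinkmann metric of class {\rm(III)}.
\end{enumerate}
\end{theorem}

Here $(\R,-\d t^2)$ counts as a space of constant curvature, the classes are not disjoint, and $M_2$ is described by Theorem~\ref{szabotheo}.

Two features of Theorem~\ref{szabotheo} fail in Lorentzian signature. First, a splitting of the curvature tensor does not force a splitting of the metric, since null sums can have indecomposable holonomy. Second, Szab\'o's cones involve only the curvature tensors of real and complex space forms, whereas there are null cones over all irreducible symmetric spaces. Some of these are even geodesically complete, see Example~\ref{example}.

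Like the last class in Theorem~\ref{szabotheo}, the classes (III) and (IV) are defined by a rank condition and not by a formula. Their members are foliated by flat, totally geodesic leaves of codimension two and three. In Section~\ref{lowsec} we integrate the metric along these leaves, and we obtain all metrics of class (III) by solving linear ordinary differential equations. For class (IV) there remains a differential system on a $3$-manifold, which we do not solve. This class contains all four-dimensional vacuum spacetimes of Petrov type N, including the twisting ones, for which no general formula is known \cite{Exact}.

If the symmetric space that provides the curvature tensor is the same at all points, the cones disappear.

\begin{corollary}\label{maincor}
Let $M_0$ be a simply connected Lorentzian symmetric space. Assume that none of its de~Rham--Wu factors is a non-flat surface or a Cahen--Wallach space of dimension three or four. If $(M,g)$ has the curvature tensor of $M_0$ at every point, then on a dense open subset it is locally isometric to $M_0$ or to the product of a plane-fronted wave and a Riemannian symmetric space.
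\end{corollary}

Some restriction on the factors is needed, because classes (III) and (IV) contain further examples. For an irreducible Riemannian model, local symmetry was proved by Tricerri and Vanhecke \cite{TV}. The first Lorentzian examples that are not locally symmetric were given in \cite{CLPTV}.

The closest earlier results on Lorentzian semi-symmetric spaces that we know of are the following.
\begin{enumerate}
\item In dimension four, the possible Petrov and Segre types and properties of the resulting spacetimes were determined in \cite{HV,ES}. The homogeneous case in dimension four is treated in \cite{BBI}, and $3$-manifolds with a parallel null line field in \cite{CDL}.
\item In every dimension, the spaces with $\nabla\nabla R=0$ were classified in \cite{AG,BSS}, following \cite{Senovilla}.
\item The metrics (\ref{wave}) are Kundt's plane-fronted waves \cite{Kundt}. In higher dimensions they appear, in other coordinates, in \cite{CFHP}. For Ricci-flat metrics with null curvature, the consequences of the Bianchi identity were derived in \cite{PPCM}. Our Section~\ref{nullsec} is a short self-contained version of this theory without a condition on the Ricci tensor.
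\end{enumerate}

We use results from the work of Greenwood and Leistner \cite{GL} on Ambrose--Singer connections. They determine the curvature tensors, and the elements of $V^*\otimes\so(V)$, that are annihilated by an indecomposable subalgebra of $\so(V)$. They then recover the metric by comparing the Levi-Civita connection with a metric connection with torsion. We work with the algebra $\h$ spanned by the curvature endomorphisms at one point. Their result on curvature tensors applies to $\h$ directly. However, no connection with parallel torsion is given in our setting. The main algebraic step, in Section~\ref{bianchisec}, shows that for the non-degenerate parts of $R$ of rank greater than one, the second Bianchi identity alone forces the torsion of the natural adapted connection to be $\h$-invariant. This argument is pointwise. It takes the place of Lichnerowicz's formula for $\Delta|R|^2$, which has no useful sign for an indefinite metric.

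In Section~\ref{sepsec} we adapt Szab\'o's idea of separating the parts of $R$ by the parallel distributions that they generate. The degenerate ones among these distributions give rise to the null sums.

\section{Preliminaries}

\subsection{Curvature tensors and connections}
Let $V$ be a Euclidean or Lorentzian vector space. We identify $V^*$ with $V$, and $\Lambda^2V$ with $\so(V)$ by
\[
(x\wedge y)z=\la y,z\ra x-\la x,z\ra y .
\]
A {\em Witt basis} $(e_-,e_1,\dots,e_n,e_+)$ consists of null vectors $e_\pm$ with $\la e_-,e_+\ra=1$ and an orthonormal basis of their orthogonal complement, which we identify with $\R^n$. We write $\cyc$ for the cyclic sum over three arguments.

An algebraic curvature tensor $R$ is regarded as a symmetric endomorphism of $\Lambda^2V$, with $R(x,y)=R(x\wedge y)$. Its image and its {\em support} are
\[
\h=\Span\{R(x,y)\}\subseteq\so(V),\qquad I=\h V\subseteq V .
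\]
The rank of $R$ is $\dim\h$. The symmetries of $R$ show that $R\in\Lambda^2I\otimes\Lambda^2I$, and that $I^\perp$ is the {\em nullity} $\{x\mid R(x,\cdot)=0\}$. We call $R$ semi-symmetric if $\h\cdot R=0$. In that case $\h$ is a Lie algebra.

Since $R\in\h\otimes\h$, a curvature tensor whose image is abelian is semi-symmetric. This covers tensors of rank one and null tensors. A sum of semi-symmetric tensors with mutually orthogonal supports is also semi-symmetric.

A frame field on $(M,g)$ is a smooth family of isometries $V\to T_qM$. It gives a $V$-valued coframe $\theta$ and an $\so(V)$-valued connection form $\omega$. The first of the equations
\begin{equation}\label{structure}
\d\theta+\omega\wedge\theta=0,\qquad R=\d\omega+\omega\wedge\omega
\end{equation}
determines $\omega$. If $D$ is another metric connection and $S=\nabla-D$, then
\begin{equation}\label{compare}
\begin{split}
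R(X,Y)={}&R^D(X,Y)+[S(X),S(Y)]\\
&+(D_XS)(Y)-(D_YS)(X)+S\big(S(Y)X-S(X)Y\big),
\end{split}
\end{equation}
see \cite[Lemma 2.1]{GL}. We need the following special case.

\begin{lemma}\label{comparelem}
Let $TM=I\oplus N$ be an orthogonal splitting in which $I$ has rank at least three, and let $D$ be the sum of the connections induced by $\nabla$ on $I$ and $N$. Let $J$ be zero or a $D$-parallel orthogonal complex structure on $I$. Assume that
\begin{equation}\label{Sform}
S(T)=0,\qquad S(x)=x\wedge a+Jx\wedge b\qquad(T\in N,\ x\in I)
\end{equation}
for sections $a,b$ of $N$, where $b=0$ if $J=0$. Put $c=a+\mathrm{i}b$. Then all $R(X,Y)$ preserve the splitting if and only if
\begin{equation}\label{riccati}
D_Xc=-\la c,X\ra\,c\qquad\text{for all }X\in TM .
\end{equation}
In this case $R(X,Y)=R^D(X,Y)+[S(X),S(Y)]$, and for $x,y\in I$ we have
\begin{equation}\label{gauss}
\begin{split}
-[S(x),S(y)]={}&\la a,a\ra\,x\wedge y+\la b,b\ra\,Jx\wedge Jy\\
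&+\la a,b\ra(x\wedge Jy+Jx\wedge y)-2\la Jx,y\ra\,a\wedge b .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first line on the right of (\ref{compare}) preserves $I$ and $N$, and the second line interchanges them. So we have to decide when the second line vanishes. It does so on $N\times N$. On $x,y\in I$ it equals
\[
y\wedge D_xa+Jy\wedge D_xb-x\wedge D_ya-Jx\wedge D_yb .
\]
Taking $y\notin\Span(x,Jx)$, we see that this vanishes for all $x,y$ exactly when $D_xc=0$ for all $x\in I$. On $(T,x)\in N\times I$ it equals
\[
x\wedge\big(D_Ta+\la a,T\ra a-\la b,T\ra b\big)+Jx\wedge\big(D_Tb+\la b,T\ra a+\la a,T\ra b\big).
\]
Together these conditions are (\ref{riccati}). Formula (\ref{gauss}) follows from the identity $[x\wedge a,y\wedge b]=-\la a,b\ra\,x\wedge y-\la x,y\ra\,a\wedge b$, which holds for all $x,y\in I$ and $a,b\in N$.
\end{proof}

\subsection{The model metrics}\label{modelsec}
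Here we check that the metrics in Theorem~\ref{maintheo} are semi-symmetric. For classes (III) and (IV) this was noted above. The curvature of a cone in class (I) is a constant curvature tensor supported on $\partial_t^\perp$, so it is semi-symmetric too.

\subsubsection{Plane-fronted waves}
The metric (\ref{wave}) is $\la\theta,\theta\ra$, and the first equation of (\ref{structure}) holds, for
\begin{equation}\label{waveframe}
\begin{split}
\theta&=\big(\d v+\tfrac12H\,\d u\big)e_-+(\d x-v\,p\,\d u)+\big(1+\la p,x\ra\big)\d u\;e_+,\\
\omega&=\big(e_+\wedge p+\tfrac12\,e_-\wedge\grad_xH\big)\d u .
\end{split}
\end{equation}
Hence the only curvature components are $R(\partial_i,\partial_u)=\frac12e_-\wedge\grad_x\partial_iH$, and $R$ is null.

\subsubsection{Null cones}
For the metric (\ref{nullcone}) put $\xi=\partial_v$, $\eta=\partial_u$, $N=\Span(\xi,\eta)$ and $I=N^\perp$. We identify $I$ with the pull-back of $TP$. Define a metric connection $D$ by
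\[
D\xi=D\eta=0,\qquad D|_I=\nabla^h+\frac{\d u}{u-z},
\]
where $\mathrm{i}$ acts as $J$. Define $S$ by (\ref{Sform}) with $c=\xi/(u-z)$. For lifts $x,y$ to $I$ of vector fields on $P$ we have $D_\eta x=S(x)\eta$ and $D_\xi x=S(x)\xi=0$. Moreover,
\[
S(x)y-S(y)x=-2\im(z)\,h(Jx,y)\,\xi
\]
is the $N$-component of $[x,y]$. Thus $D+S$ is torsion-free, and so equals $\nabla$. Equation (\ref{riccati}) holds, the right side of (\ref{gauss}) vanishes, and $\d u/(u-z)$ is closed. By Lemma~\ref{comparelem}, $R=R^D$ is the pull-back of the curvature of $h$, which is semi-symmetric.

\subsubsection{Null sums}\label{sumsec}
Write a Brinkmann metric as $2\,\d u\,\theta^-+\sum_k(\theta^k)^2$ with $\theta^-=\d v+A$, where $A$ and the $\theta^k$ are $1$-forms in $(u,x)$. Let $\xi,e_k,e_+$ be the metric duals of $\d u,\theta^k,\theta^-$. Then $\nabla\xi=0$ and $\nabla e_k=\sum_l\omega_{kl}e_l+\phi_k\xi$. The $1$-forms $\omega_{kl}=-\omega_{lk}$ and $\phi_k$ involve only $(u,x)$ and are determined by
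\begin{equation}\label{brink}
\d\theta^k=\sum_l\omega_{kl}\wedge\theta^l+\phi_k\wedge\d u,\qquad \d\theta^-=-\sum_k\phi_k\wedge\theta^k .
\end{equation}
For a null sum, these equations are solved by the collection of the forms of all summands. So the curvature of a null sum is the sum of the curvatures of its summands, and these have mutually orthogonal supports. It follows that the metrics of class (V) are semi-symmetric.

A coordinate change $x_j\mapsto x_j'(u,x_j)$, $v\mapsto v+f(u,x_j)$ in one summand is also a coordinate change of the null sum. We may therefore bring the summands into normal form one at a time, provided that $u$ and $\xi$ are kept fixed.

\begin{example}\label{example}
For a null cone and $x,y,y'\in I$ we have $(\nabla_xR)(y,y')=[S(x),R(y,y')]$, and these elements span $\xi\wedge I$. Thus the holonomy algebra of a null sum of null cones contains $\xi\wedge\xi^\perp$. For instance,
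\[
2\,\d u\,\d v+(u-1)^2h_1+(u+1)^2h_2
\]
is nowhere locally a product, although its curvature tensor splits at each point.

If $P$ is a Hermitian symmetric space of non-compact type and $z\notin\R$, the null cone is defined on $\R^2\times P$ and is geodesically complete. Indeed, along a geodesic $\gamma$ the function $u$ is affine, $|u-z|\,|\dot\gamma_I|$ is constant, and $\la\dot\gamma,\eta\ra$ has derivative $\la a,\eta\ra|\dot\gamma_I|^2$. So $\dot\gamma$ stays in a compact set on bounded intervals.
\end{example}

\section{Algebraic results}

\subsection{Semi-symmetric curvature tensors}
A subalgebra of $\so(V)$ is {\em indecomposable} if $0$ and $V$ are its only non-degenerate invariant subspaces. Let $V$ be Lorentzian of dimension at least three. By \cite{DSO}, an indecomposable subalgebra is either $\so(V)$ or preserves a null line. For the second case we use the following result.

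\begin{theorem}[Greenwood \& Leistner {\cite[Proposition 3.3, Corollary 3.12]{GL}}]\label{GLtheo}
Let $\h\subset\so(V)$ be indecomposable and preserve the null line $\R\xi$. If $\h\xi\neq0$, then the centraliser of $\h$ in $\so(V)$ is zero. If $\h\xi=0$, then every $\h$-valued algebraic curvature tensor that is annihilated by $\h$ takes its values in $\xi\wedge\xi^\perp$.
\end{theorem}

By a {\em block} we mean a non-zero semi-symmetric tensor of one of two kinds.
\begin{itemize}
\item A {\em non-degenerate block} has either a Lorentzian support on which it has constant curvature, or a Euclidean support on which $\h$ acts irreducibly.
\item A {\em null block} has the form
\begin{equation}\label{nullblock}
R(x,y)=\xi\wedge\big(\la\xi,x\ra Qy-\la\xi,y\ra Qx\big),
\end{equation}
where $\xi$ is null and $Q$ is a symmetric endomorphism whose image $W$ is spacelike and orthogonal to $\xi$. Its support is $\R\xi\oplus W$ and its rank is $\dim W$.
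\end{itemize}
The next statement is the pointwise form of the classification of Cahen and Wallach \cite{CW}.

\begin{proposition}\label{blockprop}
A semi-symmetric tensor on a Euclidean or Lorentzian vector space is a sum of blocks whose supports are mutually orthogonal and linearly independent. At most one of the blocks is null.
\end{proposition}

\begin{proof}
Split $V$ orthogonally into non-degenerate invariant subspaces $V_j$ on which $\h$ acts indecomposably. For $i\neq j$, pair symmetry gives $R(V_i,V_j)=0$, and then the first Bianchi identity gives $R(V_i,V_i)V_j=0$. So $R$ is a sum of semi-symmetric tensors on the $V_j$.

Only a Lorentzian summand of dimension at least three needs attention, and we may assume that it is all of $V$. If $\h=\so(V)$, then $R$ has constant curvature. Otherwise $R(x,y)\xi=\sigma(x,y)\xi$ for a null vector $\xi$ and an $\h$-invariant $2$-form $\sigma$. If $\sigma$ were non-zero, then $\h\xi\neq0$ and $\sigma$ would be a non-zero element of the centraliser, contradicting Theorem~\ref{GLtheo}. So $\h\xi=0$, and by the same theorem $\h\subseteq\xi\wedge\xi^\perp$. Pair symmetry now gives (\ref{nullblock}).
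\end{proof}

A block with Euclidean support is the curvature tensor of an irreducible Riemannian symmetric space. We recall three facts about these from \cite[Chapters 7 and 10]{Besse}. In each dimension there are finitely many up to scale. They are Einstein with non-zero constant. The centre of $\h$ is either zero or spanned by a complex structure $J$. For all non-degenerate blocks with support of dimension at least three, we put $J=0$ if the centre of $\h$ is zero.

\begin{lemma}\label{normlem}
Let $R$ be a block with Euclidean support $I$. Every $\h$-valued and $\h$-invariant curvature tensor is a multiple of $R$. If $A\in\so(I)$ normalises $\h$, then $A\cdot R=0$.
\end{lemma}

\begin{proof}
An $\h$-valued, $\h$-invariant curvature tensor is semi-symmetric, and it is Einstein by Schur's lemma. After subtracting a multiple of $R$ it is Ricci-flat, so it has no blocks and vanishes. If $A$ normalises $\h$, then $A\cdot R$ is $\h$-valued and $\h$-invariant, and its Ricci tensor is $A\cdot\Ric=0$.
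\end{proof}

\subsection{The second Bianchi identity}\label{bianchisec}
The three lemmas of this subsection solve the linear equations that the second Bianchi identity will impose.

\begin{lemma}\label{wedgelem}
Let $C,Q:U\to E$ be linear maps such that $Q$ has rank at least three and $Cx\wedge Qy=Cy\wedge Qx$ for all $x,y\in U$. Then $C=0$.
\end{lemma}

\begin{proof}
Wedging with $Qx$ gives $Cx\wedge Qx\wedge Qy=0$ for all $y$. By the rank condition, $Cx\wedge Qx=0$. Polarising this gives $Cx\wedge Qy=-Cy\wedge Qx$. Hence $Cx\wedge Qy=0$ for all $y$, and so $Cx=0$.
\end{proof}

In the next two lemmas, $R$ is a non-degenerate block whose support $I$ has dimension $d\ge3$, and $\rho\neq0$ is its Einstein constant.

\begin{lemma}\label{splitlem}
Let $\mu\in\R$, $A\in\so(I)$ and $C\in\mathrm{End}(I)$ satisfy
\[
(\mu R+A\cdot R)(x,y)=-R(Cx,y)-R(x,Cy)\qquad\text{for all }x,y\in I .
\]
Then $A\cdot R=0$ and $C+\frac\mu2\Id\in\R J$.
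\end{lemma}

\begin{proof}
The equation shows that $[A,R(x,y)]\in\h$. So $A\cdot R=0$, by Lemma~\ref{normlem} or because $R$ has constant curvature. Thus $C'=C+\frac\mu2\Id$ satisfies
\begin{equation}\label{Cprime}
R(C'x,y)+R(x,C'y)=0 .
\end{equation}
For constant curvature, Lemma~\ref{wedgelem} with $Q=\Id$ gives $C'=0$.

Now let $I$ be Euclidean, and write $C'=L+K$ with $L$ symmetric and $K$ skew. By (\ref{Cprime}), the first Bianchi identity for $x,y,C'w$ reads
\[
R(x,y)C'w+R(w,C'y)x-R(w,C'x)y=0 .
\]
Its trace over $w$ is $\tr(R(x,y)K)=2\rho\la Kx,y\ra$. So $K$ is a multiple of $R(K)$, and $K\in\h$.

By pair symmetry, (\ref{Cprime}) means that $BC'+(C')^\top B=0$ for all $B\in\h$, that is,
\[
BL+LB=[K,B].
\]
The right side defines a skew endomorphism of $\h$, and the left side shows that this endomorphism is symmetric. So both sides vanish. Hence $K$ is central in $\h$, and $L$ anticommutes with $\h$. Then $L$ both commutes and anticommutes with $[\h,\h]$, so it vanishes on $[\h,\h]I$. This subspace is $\h$-invariant. It is non-zero because an abelian algebra cannot act irreducibly in dimension $d\ge3$. Therefore $L=0$.
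\end{proof}

The last step of the following proof is an algebraic version of the usual Weitzenb\"ock computation.

\begin{lemma}\label{rigidlem}
Let $\mu:I\to\R$ and $A:I\to\so(I)$ be linear, and put $R'_w=\mu(w)R+A_w\cdot R$. If $\cyc\,R'_w(x,y)=0$ for all $w,x,y\in I$, then $\mu=0$ and $A_w\cdot R=0$ for all $w$.
\end{lemma}

\begin{proof}
The Ricci tensor of $R'_w$ is $\rho\mu(w)\la\cdot,\cdot\ra$. Contracting the identity twice gives $(d-2)\rho\mu=0$, so $\mu=0$. This settles the case of constant curvature.

Let $I$ be Euclidean with orthonormal basis $(e_i)$. We may assume that $A_w$ lies in the orthogonal complement $\h^\perp$ of $\h$ in $\so(I)$. Write $A_i=A_{e_i}$ and $R_{ij}=R(e_i,e_j)$, and let $\h$ act on $\h^\perp$ by $B\cdot A=[B,A]$. Since each $R'_w$ is Ricci-flat, contracting the identity once gives $\sum_iR'_{e_i}(e_i,y)=0$. The $\h^\perp$-component of $R'_w(x,y)$ is $-R(x,y)\cdot A_w$. Hence
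\begin{equation}\label{twoeq}
\cyc\,R_{ij}\cdot A_k=0,\qquad \sum_iR_{ij}\cdot A_i=0 .
\end{equation}

Let $\mathcal C$ be the space of symmetric $\h$-equivariant endomorphisms of $\h$, extended by zero on $\h^\perp$. Its elements act by a scalar on each simple ideal and on the centre. So $\mathcal C$ is a commutative algebra, and $R$ is an invertible element of it. We claim that
\begin{equation}\label{claim}
\sum_i(RG)(e_i\wedge y)\cdot A_i=0\qquad\text{for all }G\in\mathcal C,\ y\in I .
\end{equation}
For $G=\Id_\h$ this is the second equation in (\ref{twoeq}).

For $F\in\mathcal C$, let $\Phi_F$ be the orthogonal projection of $F$ to $\Lambda^4I$, regarded as a symmetric endomorphism of $\Lambda^2I$. Write $F=\sum f_\alpha B_\alpha\otimes B_\alpha$ with an orthonormal basis $(B_\alpha)$ of $\h$ adapted to the ideals. For $B\in\h$, the element $\Phi_F(B)$ is a linear combination of $F(B)$ and
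\[
2\sum f_\alpha B_\alpha BB_\alpha=\sum f_\alpha\big(B_\alpha^2B+BB_\alpha^2-[B_\alpha,[B_\alpha,B]]\big).
\]
The latter lies in $\h$, because $\sum f_\alpha B_\alpha^2$ is a scalar by Schur's lemma. So $\Phi_F$ preserves $\h$ and $\h^\perp$. Its restriction to $\h$ is an element $G_F\in\mathcal C$ with $R\Phi_F=RG_F$. Contracting the first equation in (\ref{twoeq}) with $\Phi_F(e_i,e_j,e_k,y)$ now gives (\ref{claim}) for $G=G_F$.

We have $\la G_F,F'\ra=\la\Phi_F,\Phi_{F'}\ra$. So the map $F\mapsto G_F$ is self-adjoint, and its kernel consists of those $F$ that satisfy the first Bianchi identity. By Lemma~\ref{normlem} the kernel is $\R R$, and hence the image is the hyperplane $R^\perp$ of $\mathcal C$. This hyperplane does not contain $\Id_\h$, since $\tr R\neq0$. This proves (\ref{claim}).

If $R=\sum r_\alpha B_\alpha\otimes B_\alpha$, then the map $x\wedge y\mapsto\sum_j[R(x,e_j),R(y,e_j)]$ is a multiple of $\sum r_\alpha r_\beta[B_\alpha,B_\beta]\otimes[B_\alpha,B_\beta]$. So it belongs to $\mathcal C=R\,\mathcal C$. The first equation in (\ref{twoeq}) gives
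\begin{align*}
\sum_{i,j,k}|R_{ij}\cdot A_k|^2
&=2\sum_{i,j,k}\la R_{ij}\cdot A_k,R_{kj}\cdot A_i\ra\\
&=-2\sum_{i,j,k}\la A_k,[R_{ij},R_{kj}]\cdot A_i\ra-2\sum_{i,j,k}\la A_k,R_{kj}\cdot(R_{ij}\cdot A_i)\ra .
\end{align*}
The first of the last two sums vanishes by (\ref{claim}), and the second by (\ref{twoeq}). So each $A_k$ commutes with $\h$, and Lemma~\ref{normlem} gives $A_k\cdot R=0$.
\end{proof}

\section{Lorentzian semi-symmetric spaces}

In this section $(M,g)$ is semi-symmetric, and Lorentzian unless stated otherwise. All statements are local, and we shrink open sets without further mention.

\subsection{Separation of the blocks}\label{sepsec}
Call an open set {\em regular} if it has a frame field in which the supports of the blocks $R_j$ of $R$ are constant and the following holds. Each non-degenerate block is a smooth function times a constant tensor, and a null block, if present, has the form (\ref{nullblock}) with $\xi$ constant and $Q$ smooth.

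The union of the regular sets is dense. To see this, note that by Proposition~\ref{blockprop} an element of $\mathrm O(V)$ brings each semi-symmetric tensor into one of finitely many such forms. This element and the parameters of the form can be chosen as semialgebraic functions of the tensor. The set of semi-symmetric tensors is then a finite union of embedded submanifolds on each of which the form is fixed and these functions are analytic, see \cite{BCR}. In any local frame field, the preimages of these submanifolds under $R$ are finitely many locally closed sets that cover the domain. Their interiors are regular and have dense union.

On a regular set, let $I_j$ be the support of $R_j$.

\begin{lemma}\label{seplem}
Each $R_j$ satisfies the second Bianchi identity, and each $I_j^\perp$ is auto-parallel.
\end{lemma}

\begin{proof}
Since $R_j$ is a section of $\Lambda^2I_j\otimes\Lambda^2I_j$, its exterior covariant derivative $\d^\nabla R_j$ lies in
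\[
\Lambda^3TM\otimes\Lambda^2I_j+(TM\wedge\Lambda^2I_j)\otimes(TM\wedge I_j).
\]
Take a basis of $TM$ that contains a basis of each $I_j$. The displayed space is spanned by the monomials $e_a\wedge e_b\wedge e_c\otimes e_k\wedge e_l$ of two kinds. In the first kind, both $e_k$ and $e_l$ lie in $I_j$. In the second, one of them and at least two of $e_a,e_b,e_c$ lie in $I_j$. No monomial is of these kinds for two different $j$. So $\sum_j\d^\nabla R_j=0$ implies $\d^\nabla R_j=0$ for each $j$.

Let $T$ be a section of $I_j^\perp$. Applying $\d^\nabla$ to $R_j(\cdot,\cdot)T=0$ gives $\cyc\,R_j(Y,Y')\nabla_XT=0$. For $X\in I_j^\perp$ only one term of this sum remains, and it shows that $\nabla_XT\in I_j^\perp$.
\end{proof}

Let $\cZ_j^r$ be the $C^\infty$-module generated by the sections of $I_j$ and their iterated covariant derivatives of order at most $r$, and let $\cZ_j=\bigcup_r\cZ_j^r$. The pointwise dimension of $\cZ_j$ is lower semicontinuous, so it is locally constant on a dense open set. We add this property to the definition of a regular set. Then $\cZ_j$ spans a parallel distribution $Z_j$, which we call the {\em hull} of $R_j$.

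\begin{lemma}\label{hulllem}
The hulls are mutually orthogonal.
\end{lemma}

\begin{proof}
Fix $j$. We show by induction on $r$ that
\[
\cZ_j^r\perp I_i\ \text{ for }i\neq j,\qquad\qquad \nabla_X\cZ_j^r\subseteq\cZ_j^r\ \text{ for }X\in\Gamma(I_j^\perp).
\]
For $r=0$ this follows from Proposition~\ref{blockprop} and Lemma~\ref{seplem}. Assume it for $r$, and let $s\in\cZ_j^r$ and $Y\in\Gamma(TM)$.

Since $I_i\cap I_j=0$, we can write $Y=X+X'$ with $X\perp I_j$ and $X'\perp I_i$. Then $\nabla_Xs\perp I_i$ by the induction hypothesis, and $\nabla_{X'}s\perp I_i$ because $I_i^\perp$ is auto-parallel. This gives the first statement for $r+1$.

For any $X\perp I_j$ we have $R(X,Y)s=0$, because $R_j(X,Y)=0$ and the other blocks annihilate $s$. Hence $\nabla_X\nabla_Ys=\nabla_Y\nabla_Xs+\nabla_{[X,Y]}s$ lies in $\cZ_j^{r+1}$, which completes the induction.

Thus the parallel distribution $Z_j^\perp$ contains $I_i$, and so it contains $Z_i$.
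\end{proof}

By the local de~Rham--Wu theorem \cite{Wu}, a non-degenerate hull splits off as a factor whose curvature is the corresponding block. Degenerate hulls behave differently.

\begin{proposition}\label{sumprop}
Assume that, on a regular set, there are $s\ge1$ blocks and all their hulls are degenerate. Then $g$ is a null sum of a flat pp-wave and Brinkmann metrics $g_1,\dots,g_s$, where $g_j$ has the single block $R_j$ and its hull is $\partial_v^\perp$.
\end{proposition}

\begin{proof}
The radicals of the $Z_j$ are mutually orthogonal null lines, so they coincide. This line field is parallel and is annihilated by the curvature. Hence it is spanned by a parallel vector field $\xi=\grad u$. Put $Z_0=(Z_1+\dots+Z_s)^\perp$ and $R_0=0$. Then $\xi^\perp/\R\xi$ is the orthogonal sum of the $Z_j/\R\xi$ for $0\le j\le s$.

Let $(u,x_j)$ be coordinates on the local leaf space of the parallel distribution $Z_j^\perp$. The curvature of the bundle $Z_j$ is $R_j$, and $R_j(X,\cdot)=0$ for $X\in Z_j^\perp$. So we can complete $\xi$ to a frame of $Z_j$ by orthonormal fields $e_k$ that are parallel along $Z_j^\perp$. Let $\theta^k$ be their metric duals and write $\nabla e_k=\sum_l\omega_{kl}e_l+\phi_k\xi$. The forms $\theta^k$, $\omega_{kl}$ and $\phi_k$ are annihilated by insertion of vectors from $Z_j^\perp$. By (\ref{structure}) the same holds for their differentials. Hence they are forms in $(u,x_j)$.

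The frames for all $j$ extend uniquely to a Witt frame by a null field $e_+$, with metric dual $\theta^-$. The equations (\ref{brink}) hold, so $\d\theta^-=\sum_j\Omega_j$ with $\Omega_j$ a $2$-form in $(u,x_j)$. The spaces $\Lambda^3Z_j$ are linearly independent, so each $\Omega_j$ is closed. Write $\Omega_j=\d A_j$ with $A_j$ a $1$-form in $(u,x_j)$. Then $\theta^-=\d v+\sum_jA_j$ for a function $v$ with $\xi(v)=1$.

Thus $g$ has the form (\ref{nullsum}) with $b_j=2\,\d u\,A_j+\sum(\theta^k)^2$, where the sum runs over the frame of $Z_j$. By Section~\ref{sumsec}, the summand $g_j$ has the connection forms of $Z_j$. So its curvature is $R_j$ and its hull is as stated. For $j=0$ the frame can be taken parallel, which gives $b_0=|\d x_0|^2$.
\end{proof}

\subsection{Metrics with one non-degenerate block}

\begin{proposition}\label{torsionprop}
Let $g$ be Riemannian or Lorentzian. Assume that, on a regular set, $R=\lambda R^0$ is a single non-degenerate block, where $R^0$ is constant in a regular frame field and the support $I$ has rank at least three. Let $N=I^\perp$, and let $D$ be the sum of the connections induced on $I$ and $N$. Then $R^0$ and $J$ are $D$-parallel, and $S=\nabla-D$ has the $\h$-invariant form {\rm(\ref{Sform})} with $a=-\frac12\grad\log|\lambda|$. Equation {\rm(\ref{riccati})} holds, and the hull is $I\oplus\Span(a,b)$. Moreover:
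\begin{enumerate}
\item if $J=0$ and $\la a,a\ra\neq0$, then $R^0$ has constant curvature on $I$;
\item if $J\neq0$, then $\la a,a\ra=\la b,b\ra$ and $\la a,b\ra=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{seplem}, $S(T)=0$ for $T\in N$. Define $C_T\in\mathrm{End}(I)$ by $C_Tx=S(x)T$. In the regular frame field,
\[
D_XR=\mu(X)R+A_X\cdot R,\qquad \mu=\d\log|\lambda|,
\]
where $A$ is the connection form of $D|_I$. For $x,y\in I$, the $\so(I)$-component of $(\nabla_XR)(x,y)$ is $(D_XR)(x,y)$. So the second Bianchi identity for three vectors of $I$ is the hypothesis of Lemma~\ref{rigidlem}. Hence $\mu|_I=0$ and $D_xR^0=0$ for $x\in I$.

For $T\in N$ we have $(\nabla_xR)(y,T)=-R(y,C_Tx)$. The Bianchi identity for $T,x,y$ therefore gives
\[
(D_TR)(x,y)=-R(C_Tx,y)-R(x,C_Ty).
\]
By Lemma~\ref{splitlem}, $D_TR^0=0$ and $C_T=-\frac12\mu(T)\Id+\la b,T\ra J$ for a section $b$ of $N$. This is (\ref{Sform}). Since $R^0$ determines $J$ up to sign, $DJ=0$. The curvature preserves the splitting, so Lemma~\ref{comparelem} gives (\ref{riccati}).

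For $x,y\in I$ we have $S(x)y=-\la x,y\ra a-\la Jx,y\ra b$, so the hull contains $a$ and $b$. By (\ref{riccati}), further derivatives give no new directions.

Finally, $R^0$ is annihilated by $R(x,y)$ and by $R^D(x,y)$, and hence by the expression (\ref{gauss}). If $J=0$ and $\la a,a\ra\ne0$, then $R^0$ is $\so(I)$-invariant, which gives (1). If $J\neq0$, the $\so(I)$-component of (\ref{gauss}) commutes with $J$. Choose $x,Jx,y,Jy$ orthonormal. Conjugation by $J$ interchanges $x\wedge y$ and $Jx\wedge Jy$, and changes the sign of $x\wedge Jy+Jx\wedge y$. This gives (2).
\end{proof}

\begin{proposition}\label{coneprop}
In the setting of Proposition~\ref{torsionprop}, let $g$ be Lorentzian.
\begin{enumerate}
\item If the hull is $TM$, then $g$ belongs to class {\rm(I)}.
\item If the hull is $\xi^\perp$ for a parallel null field $\xi=\grad u$, then $g$ is a null cone {\rm(\ref{nullcone})}, with the given function $u$ and with $\xi=\partial_v$.
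\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $J\neq0$, then $I$ is Euclidean, and by Proposition~\ref{torsionprop}(2) the hull contains no timelike vector. So $J=0$. If $a=0$, then $I=TM$ and $g$ has constant curvature. Otherwise $a$ spans $N$, so it is not null and $R^0$ has constant curvature.

Let $t$ be a positive constant multiple of $|\lambda|^{-1/2}$. Then $\grad t=ta$ is $D$-parallel by (\ref{riccati}), and we can arrange that $\la\grad t,\grad t\ra=\epsilon=\pm1$. Thus $\grad t$ is geodesic and $\nabla_x\grad t=\epsilon x/t$ for $x\in I$. It follows that $g=\epsilon\,\d t^2+t^2h$, and the Gauss equation shows that $h$ has constant curvature.

(2) Here $I$ is Euclidean, $N$ has rank two, and $c=f\xi$ for a nowhere vanishing complex function $f$. Equation (\ref{riccati}) becomes $\d f=-f^2\d u$, so $f=1/(u-z)$ for a constant $z\in\C$. This constant is real if $J=0$. Let $\eta$ be the null section of $N$ with $\la\xi,\eta\ra=1$, and let $\theta^-$ be its metric dual. Both $\xi$ and $\eta$ are $D$-parallel, and $g=2\,\d u\,\theta^-+g_I$, where $g_I$ has kernel $N$.

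For a section $T$ of $N$, (\ref{Sform}) gives
\[
\mathcal L_Tg_I=2\la a,T\ra\,g_I=T(\log|u-z|^2)\,g_I .
\]
So $h=|u-z|^{-2}g_I$ descends to a Riemannian metric on the local leaf space $P$ of $N$. From $\nabla_X\eta=S(X)\eta$ we obtain
\[
\d\theta^-=2\im(z)\,h(J\cdot,\cdot).
\]
This form is closed and is annihilated by insertion of vectors from $N$, so it descends to $P$. Hence $\theta^-=\d v+2\im(z)\vartheta$, and $g$ has the form (\ref{nullcone}).

It remains to identify $h$. Let $x,y$ be lifts to $I$ of vector fields on $P$. Since $u$ is constant along $I$, the Koszul formula shows that $D_xy$ is the lift of $\nabla^h_xy$. The $N$-component of $[x,y]$ is a multiple of $\xi$, and $D_\xi y=C_\xi y=0$. So $R^D(x,y)$ is the lift of the curvature of $h$. It equals $R(x,y)$, because (\ref{gauss}) vanishes. Now $D_xR=0$ shows that $h$ is locally symmetric, with irreducible holonomy algebra $\h$. If $z\notin\R$, then $J$ descends to $P$ and is parallel there, because $DJ=0$.
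\end{proof}

\subsection{Metrics with one null block}\label{nullsec}

\begin{proposition}\label{waveprop}
Assume that, on a regular set, $R$ is a single null block with null vector field $\xi$. If $R$ has rank at least three, then $g$ is a plane-fronted wave. If $\xi=\grad u$ is parallel, then for any rank $g$ is a pp-wave, with the given function $u$ and with $\xi=\partial_v$.
\end{proposition}

\begin{proof}
Let $x,y\in\xi^\perp$ and $\la\xi,e_+\ra=1$. Modulo $\xi\wedge TM$, the second Bianchi identity for $x,y,e_+$ reads
\[
\nabla_x\xi\wedge Qy\equiv\nabla_y\xi\wedge Qx .
\]
If the rank is at least three, Lemma~\ref{wedgelem} with $U=\xi^\perp$ and $E=TM/\R\xi$ gives $\nabla_x\xi\in\R\xi$. So in both cases $\xi^\perp$ is auto-parallel. Since $R(x,y)=0$, the bundle $TM$ is flat along its leaves.

Take a null curve $\gamma$ transverse to the leaves, and a Witt frame along it with $e_-\in\R\xi$ and $e_+\in\R\dot\gamma$. By solving a linear ordinary differential equation, we can rescale $e_\pm$ and rotate $e_1,\dots,e_n$ so that the connection form along $\gamma$ takes values in $e_+\wedge\R^n+e_-\wedge\R^n$. Parametrise $\gamma$ by $u$ so that $\dot\gamma=e_+$, and extend the frame by parallel transport along the leaves. Use the coordinates $(u,y)\mapsto\exp_{\gamma(u)}y$, where $y=ve_-+x$ and $x\in\R^n$. Then
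\[
\omega=\Omega\,\d u,\qquad \theta=\d y+\tau\,\d u,\qquad \tau(u,0)=e_+,
\]
for functions $\Omega$ and $\tau$. By (\ref{structure}) and (\ref{nullblock}), $\partial_v\Omega=R(e_-,\partial_u)=0$ and
\[
\partial_i\Omega=R(e_i,\partial_u)=e_-\wedge\sum_kq_{ik}e_k
\]
with a symmetric matrix $(q_{ik})$. Hence $\Omega=e_+\wedge p(u)+\frac12e_-\wedge\grad_xH$ for some $p(u)$ and some $H(u,x)$ with $H(u,0)=0$. The first equation of (\ref{structure}) says that $\d\tau=\Omega\,\d y$ along the leaves. This determines $\tau$, so $\theta$ is the coframe in (\ref{waveframe}).

If $\xi$ is parallel, we can take $e_-=\xi$, and then $p=0$.
\end{proof}

\subsection{The proof of Theorem~\ref{maintheo}}

\begin{proof}[Proof of Theorem~\ref{maintheo}]
By Section~\ref{modelsec} the listed products are semi-symmetric, and the condition extends from a dense set by continuity.

Conversely, let $(M,g)$ be semi-symmetric and work near a point of a regular set. By Lemma~\ref{hulllem} the spacelike hulls split off as Riemannian factors, and three cases remain.

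If there is no other hull, the remaining factor is flat and belongs to class (I).

If one hull is Lorentzian, its orthogonal complement is spacelike, and we take $M_1$ tangent to this hull. The curvature of $M_1$ is a single block. If it has rank one, we are in class (III). If it is non-degenerate of higher rank, Proposition~\ref{coneprop}(1) gives class (I). If it is null of rank two, we are in class (IV). If it is null of rank at least three, Proposition~\ref{waveprop} gives class (II).

Otherwise all remaining hulls are degenerate. By Proposition~\ref{sumprop}, the remaining factor is a null sum of a flat pp-wave and Brinkmann metrics with one block and hull $\partial_v^\perp$. If such a block is null, then its null vector lies in $\partial_v^\perp$ and so is a multiple of $\partial_v$. The summand is then a pp-wave by Proposition~\ref{waveprop}. If the block is non-degenerate, then either it has rank one, or the summand is a null cone by Proposition~\ref{coneprop}(2). These normal forms keep $u$ and $\partial_v$ fixed, so by Section~\ref{sumsec} they can be achieved simultaneously. This gives class (V).
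\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
The blocks of $R$ are those of $M_0$. By assumption, the non-degenerate ones have supports of dimension at least three, and a null block has rank at least three.

On a regular set, each non-degenerate block is the curvature of a factor or of a summand in a null sum. Apply Proposition~\ref{torsionprop} to that factor or summand. Since the Ricci eigenvalues are constant, so is $\lambda$, and hence $a=0$. The real part of (\ref{riccati}) then gives $b=0$. So the hull equals the support, and the block splits off as a locally symmetric factor.

If there is no null block, $g$ is locally symmetric and hence locally isometric to $M_0$. Otherwise the remaining factor is a plane-fronted wave by Proposition~\ref{waveprop}.
\end{proof}

\subsection{The cases of rank one and two}\label{lowsec}
We finish with a local description of classes (III) and (IV). Let $\h\subset\so(V)$ be either $\Lambda^2I$ for a plane $I$, or $\xi\wedge I$ for a degenerate $3$-space $I$ with radical $\R\xi$. Put $N=I^\perp$, and let $\Sigma$ be a manifold of dimension $\dim I$. Consider $1$-forms $\omega$ and $\theta_0$ on $\Sigma$, with values in $\so(V)$ and $V$, such that $\theta_0$ induces isomorphisms $T_q\Sigma\to V/N$ and
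\begin{equation}\label{system}
\d\omega+\omega\wedge\omega\ \text{ takes values in }\h,\qquad \d\theta_0+\omega\wedge\theta_0=0 .
\end{equation}

\begin{proposition}\label{ruledprop}
For each solution of {\rm(\ref{system})}, the formula
\[
g=\la\theta,\theta\ra,\qquad \theta=\theta_0+\d y+\omega y,\qquad y\in N,
\]
defines a semi-symmetric metric near $\Sigma\times\{0\}$ in $\Sigma\times N$, whose curvature takes values in $\h$. On a regular set, every metric of class {\rm(III)} or {\rm(IV)} is locally of this form.
\end{proposition}

\begin{proof}
We have
\[
\d\theta+\omega\wedge\theta=\d\theta_0+\omega\wedge\theta_0+(\d\omega+\omega\wedge\omega)y,
\]
and $\h N=0$. So $\omega$ is the connection form of $\theta$, which proves the first claim.

For the converse, the nullity is auto-parallel by Lemma~\ref{seplem}, and $TM$ is flat along its leaves. Choose a transversal $\Sigma$ and a frame along it in which the support is the fixed space $I$. Extend the frame by parallel transport along the leaves. The support stays constant in this frame, and so does $\h$, which is determined by it.

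Both $\omega$ and $\d\omega$ are annihilated by insertion of nullity vectors, so $\omega$ is a form on $\Sigma$. In the coordinates $(q,y)\mapsto\exp_qy$, the form $\theta-\d y$ vanishes on the leaves. By the first equation of (\ref{structure}), $\theta-\d y-\omega y$ does not depend on $y$. Call it $\theta_0$. Then (\ref{system}) follows from the displayed formula.
\end{proof}

In class (III) the system (\ref{system}) can be solved. Let $B$ span $\h$, and write $\omega=A\,\d s+A'\,\d t$ and $\theta_0=\alpha\,\d s+\alpha'\,\d t$ in coordinates $(s,t)$ on $\Sigma$. The system becomes
\[
\partial_sA'=\partial_tA-[A,A']+fB,\qquad \partial_s\alpha'=\partial_t\alpha-A\alpha'+A'\alpha
\]
for a function $f$. We may choose $A$, $\alpha$ and $f$ freely, together with the values of $A'$ and $\alpha'$ at $s=0$, subject only to the open conditions that $f\ne0$ and that $\alpha,\alpha'$ are independent modulo $N$. Then $A'$ and $\alpha'$ are found by solving two linear ordinary differential equations. The Brinkmann summands of rank one in class (V) are obtained when $\omega$ annihilates a fixed null vector in $N$.

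\end{document}
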